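\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\bP}{\bar\Phi}
\newcommand{\cU}{{\cal U}}
\newcommand{\cF}{{\cal F}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large{\bf Exact properties of the effective action\\ above a kink}}

\vspace{1cm}

{\bf Abstract}
\end{center}

We study scalar fluctuations above a kink in 1+1 dimensions as a function of the running bare mass parameter $\xi$ of Alexandre and Farakos, with no truncation and at arbitrary coupling. We prove that the odd dressed potential never vanishes, contrary to their conclusion. We construct the dressed kink in infinite volume for every $\xi>1$, and prove that in the broken phase its width grows at least like $(\xi-1)^{-1/3}$ at the end of the flow. Assuming that the kink is a stable particle, we find that this exponent is exact, and we derive the effective action near $\xi=1$ in closed form.

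\section{Introduction}

The quantum theory of the $\Phi^4$ kink is best understood at weak coupling. Its mass is known at one loop \cite{DHN} and at two loops \cite{Evslin}, and its profile has been studied in the Hartree approximation \cite{Hartree}. Rigorous work includes the construction of soliton sectors, weak coupling bounds on their mass \cite{BFG}, and the semiclassical limit with a spatial cut off \cite{Stuart}.

Alexandre and Farakos \cite{AF} proposed a non-perturbative approach, based on functional Callan--Symanzik equations \cite{AP}. They multiply the mass term of the fluctuations by $\xi$, and follow the effective action from large $\xi$ down to the physical value $\xi=1$. Using a local potential ansatz and assuming small fluctuations, they conclude that quantization removes all odd powers of the field, and they obtain dressed parameters which are regular at $\xi=1$.

Here we treat the same model without an ansatz, and obtain three results.
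\begin{enumerate}
\item The odd potential is non-zero for every coupling and every $\xi\ge1$. It is convex for positive field and grows faster than linearly.
\item For every coupling and every $\xi>1$ there is a dressed kink in infinite volume, and its slope is at most of order $(\xi-1)^{1/3}$. The mean fluctuation therefore cancels the background as $\xi\to1$. In the broken phase, the energy of the dressed kink exceeds the surface tension by at least $c\,(\xi-1)^{2/3}$.
\item Near $\xi=1$ the effective action is the explicit functional (\ref{Gamma}), whose only dressed parameters are the kink mass and the vacuum expectation value.
\end{enumerate}
The first two are theorems about the continuum theory. The third is derived by degenerate perturbation theory in $\xi-1$, under the assumption that the kink is a stable particle.

Several ideas come from the theory of interfaces. Our sum rules are versions of those of Triezenberg and Zwanzig and of Wertheim \cite{TZ}, whose use to discuss the width of a fluid interface is well known \cite{Weeks}. The exponent $1/3$ and the Airy function appear for a solid-on-solid interface in a field \cite{vLH} and in kink confinement \cite{McCoyWu}. The closest rigorous results concern the nearest neighbour Ising model, where the exponent and the Airy limit are proved for an interface near a wall \cite{prewetting}. Those proofs rely on the random line representation of the planar Ising model. Ours uses instead the Euclidean invariance of a circular wall. To our knowledge, no such bound has been proved for the continuum $\Phi^4$ theory, even at weak coupling.

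\vspace{0.5cm}

Section 2 defines the model and lists the known theorems that we use. Section 3 derives the three results. Section 4 explains the disagreement with \cite{AF} and states what remains open. Appendix A bounds the free energy of a circular wall, and Appendix B takes its planar limit.

\section{Model and background dependence of the effective theory}

We use Euclidean coordinates $x=(t,z)$ and write $\Phi(f)=\int d^2x\,f\Phi$. The classical kink is
\be
\Phi_{bg}=v_0\tanh(z/\ell),\qquad v_0=m_0\sqrt{6/\lambda_0},\qquad \ell=\sqrt2/m_0 .
\ee
In terms of the full field $\Phi=\Phi_{bg}+\tilde\Phi$, the action of \cite{AF} is
\be
S_\xi=\int d^2x\Big\{\frac12(\partial\Phi)^2-\frac{m_0^2}{2}\Phi^2+\frac{\lambda_0}{24}\Phi^4+(\xi-1)m_0^2(\Phi-\Phi_{bg})^2\Big\}.
\ee
It contains the cubic vertex $\frac{g_0}{6}\tanh(z/\ell)\tilde\Phi^3$, with $g_0=\lambda_0v_0$. Up to a constant,
\be\label{S}
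S_\xi=\int d^2x\Big\{\frac12(\partial\Phi)^2+\frac\mu2\Phi^2+\frac{\lambda_0}{24}\Phi^4-h(z)\Phi\Big\},
\ee
where
\be
h(z)=H\tanh(z/\ell),\qquad H=2(\xi-1)m_0^2v_0,\qquad \mu=(2\xi-3)m_0^2 .
\ee
The background thus enters only as an external field. Let $\Gamma^0_\mu$ be the effective action of the translation invariant theory with $h=0$. Since $h$ only shifts the source, the effective action for $\phi=\av{\tilde\Phi}$ is
\be\label{shift}
\Gamma_\xi[\phi]=\Gamma^0_\mu[\Phi_c]-\int d^2x\,h\Phi_c+\mbox{const},\qquad \Phi_c=\Phi_{bg}+\phi .
\ee
This holds at any fixed cut off, and it solves the background dependence of the evolution equation of \cite{AF}.

We remove the cut off by Wick ordering $\Phi$ with respect to $C=(-\Delta+2m_0^2)^{-1}$, which does not depend on $\xi$. The interaction is then $\no{P(\Phi)}-h\Phi$, with $P=\frac12(\mu-2m_0^2)\Phi^2+\frac{\lambda_0}{24}\Phi^4$. Finite volumes are rectangles with Dirichlet conditions. We use the following published results.

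\begin{itemize}
\item[(a)] In a constant field $b>0$ there is an infinite volume state $\av{\cdot}_b$. It is Euclidean invariant and reflection positive, and it satisfies the Dobrushin--Lanford--Ruelle (DLR) equations and Gaussian integration by parts. The pressure $p(b)$ is even and convex, it is the same for Dirichlet, Neumann and free conditions, and $v(b)\equiv\av\Phi_b=p'(b)$ \cite{GRS,FS,GJ}.
\item[(b)] In any external field, increasing functions of $\Phi$ are positively correlated (FKG). Hence the connected two-point function $G$ is non-negative, and raising the field raises the mean of every increasing function. If two fields satisfy $|g_1|\le g_2$, the partition function and the Schwinger functions for $g_1$ are bounded in modulus by those for $g_2$ (Griffiths--Ginibre) \cite{GRS,GJ}.
\item[(c)] For $b>0$, $v(b)$ is analytic (Lee--Yang) and concave (GHS) \cite{SG}.
\item[(d)] One has $\ln\av{e^{\Phi(f)}}_b\le K(\|f\|_1+\|f\|_{4/3}^{4/3})$. For $k\le3$, the $L^4$ norm of $\int g\,\no{\Phi^k}$ in the state $\av\cdot_b$ is at most $K\|g\|_*$, where $\|g\|_*$ is the sum of the $L^4$ norms of $g$ over unit squares. The function $S(x)=\av{\Phi(0)\Phi(x)}_b$ decreases with $|x|$ and is at most $K(1+\ln_+|x|^{-1})$ \cite{GJ}.
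\end{itemize}
Here and below $K$ and $c$ are positive constants, uniform when $\mu$ and the external field stay bounded. We say that the theory is in the {\it broken phase} if $v(0^+)\ge v_1>0$ for all $\mu$ near $-m_0^2$. This is the case when $\lambda_0/m_0^2$ is small \cite{GJS}.

\section{Exact properties of the dressed theory}

\subsection{The dressed potentials}

The ansatz of \cite{AF} contains the terms $U_\xi(\phi)+\tanh(z/\ell)Y_\xi(\phi)$, with $U_\xi$ even and $Y_\xi$ odd. There $U_\xi(\phi_0)+Y_\xi(\phi_0)$ is identified with the effective action per unit area of the configuration $\phi_0\,{\rm sign}(z)$. We take this as the exact definition, and perform the Legendre transform with the source $j_0\,{\rm sign}(z)$.

Far from the kink, the two half planes are in the fields $\pm(H+j_0)$. By Dirichlet--Neumann bracketing along $z=0$, the generating functional for $\tilde\Phi$ per unit area is $p(H+j_0)-j_0v_0$, up to a constant. Hence
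\be\label{UplusY}
U_\xi(\phi)+Y_\xi(\phi)=\cU(v_0+\phi)-H\phi+\mbox{const},\qquad \cU(\Phi)=\sup_b\,[b\Phi-p(b)] ,
\ee
and the odd part is
\be\label{Y}
Y_\xi(\phi)=\frac12\big[\cU(v_0+\phi)-\cU(v_0-\phi)\big]-H\phi .
\ee

We need two bounds on $p$. Jensen's inequality, after a constant shift $\Phi_0$ of the field, gives $p(b)\ge b\Phi_0-\frac\mu2\Phi_0^2-\frac{\lambda_0}{24}\Phi_0^4$ for all $\Phi_0$. So $v(b)$ is unbounded. Next, for any $A>0$, split the weight as
\[
e^{-\int(\no{P}-\frac A2\no{\Phi^2})}\;e^{-\int(\frac A2\no{\Phi^2}-b\Phi)}
\]
and apply the Schwarz inequality. The second factor gives a Gaussian integral, so $p(b)\le K_A+b^2/2A$. Since $A$ is arbitrary and $p$ is convex, $v(b)=o(b)$.

It follows that $v$ is not affine. By (c) it is strictly concave and strictly increasing. The function $\cU'$ vanishes on $[0,v(0^+)]$ and is the inverse of $v$ beyond this interval. It is therefore convex on $[0,\infty)$, strictly convex beyond $v(0^+)$, and superlinear. As $\cU$ is even, we have almost everywhere
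\[
2Y_\xi''(\phi)=\cU''(v_0+\phi)-\cU''(|v_0-\phi|).
\]
For $\phi>0$ this is non-negative, and it is positive when $v_0+\phi>v(0^+)$. For $\phi>v_0$, convexity also gives
\[
Y_\xi'(\phi)+H=\frac{\cU'(\phi+v_0)-\cU'(\phi-v_0)}{2}\ge v_0\,\frac{\cU'(\phi-v_0)}{\phi-v_0},
\]
which tends to infinity with $\phi$.

\medskip
\noindent{\bf Result 1.} {\it For all $\lambda_0>0$ and $\xi\ge1$, the odd potential is given by (\ref{Y}). It is convex for $\phi>0$, strictly so when also $\phi>v(0^+)-v_0$, and $Y_\xi(\phi)/\phi\to\infty$ as $\phi\to\infty$. In particular it is neither zero nor linear.}

\subsection{One loop approximation}

As a check, the one loop correction to $\cU(v_0+\phi)$ is $-\frac{q}{8\pi}[\ln(q/2m_0^2)-1]$ up to a constant, where $q=2\xi m_0^2+g_0\phi+\frac12\lambda_0\phi^2$. Using $g_0^2=6\lambda_0m_0^2$, we find
\be
Y_\xi'''(0)=g_0\Big[1-\frac{3\lambda_0}{16\pi m_0^2}\,\frac{\xi-1}{\xi^2}+{\cal O}(\lambda_0^2/m_0^4)\Big].
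\ee
The derivative of this one loop potential with respect to $\xi$ agrees with the evolution equation for $U_\xi+Y_\xi$ found in \cite{AF}, provided that $Y_\xi$ is kept.

\subsection{Sum rules for the dressed kink}

We now allow any real $\mu$ and any $H>0$ in (\ref{S}). To make use of rotation invariance, we bend the wall into a circle of radius $R$. In polar coordinates $(r,\theta)$, set
\be
h_R(x)=h(r-R),\qquad \cF(R)=-\ln\av{e^{\Phi(h_R-H)}}_H .
\ee
Let $\av\cdot_R$ be the state in the field $h_R$, with mean $\bP_R(r)$ and connected two-point function $G_R\ge0$. By (b), $|\bP_R|\le v(H)$. Appendix A shows that
\be\label{cost}
0\le\cF(R)\le KR\qquad(R\ge1).
\ee
The energy of the dressed kink is the free energy per unit length,
\be
E=\liminf_{R\to\infty}\frac{\cF(R)}{2\pi R}\le K .
\ee

Place the centre of the circle at $(t,z)=(0,-R)$. Then $h_R$ decreases to $h(z)$ as $R\to\infty$. Appendix B shows that $\av\cdot_R$ decreases to a state $\av\cdot^+$, which is invariant under time translations and reflection positive in $t$. Let $\av\cdot^-$ be its image under $\Phi(t,z)\to-\Phi(t,-z)$, and let $\bP^\pm(z)$ be the two mean fields. Every infinite volume limit of the path integral (\ref{S}) lies between $\av\cdot^-$ and $\av\cdot^+$ in the FKG order.

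We first show that these two states coincide. With $h'$ and $h''$ evaluated at $r-R$, define
\be
\alpha(R)=\int_0^\infty dr\,h'\,\bP_R,\qquad \beta(R)=\int_0^\infty dr\,(r-R)\,h'\,\bP_R .
\ee
These converge to $\int h'\bP^+dz$ and $\int zh'\bP^+dz$ as $R\to\infty$. Differentiation of $\cF$ gives
\be\label{F1}
\cF'=\av{\Phi(h')}_R=2\pi(R\alpha+\beta).
\ee
If the limit of $\alpha$ were not zero, $|\cF|$ would grow like $R^2$, in contradiction with (\ref{cost}). So $\int h'\bP^+dz=0$. Since $h'$ is even and $\bP^-(z)=-\bP^+(-z)$, we obtain
\[
\int dz\,h'\,(\bP^+-\bP^-)=0 .
\]
Now $h'>0$ and $\bP^+\ge\bP^-$, so the mean fields agree. Two ordered states with the same mean are equal. The infinite volume limit therefore exists, and its mean field $\bP(z)$ is odd.

Differentiating once more,
\be\label{F2}
-\cF''=\av{\Phi(h'')}_R+\int d^2x\,d^2y\;h'(x)h'(y)\,G_R(x,y).
\ee
On the other hand, $\cF$ does not depend on the centre of the circle. Taking the Laplacian with respect to the centre gives
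\be\label{F3}
0=\av{\Phi(h''+h'/r)}_R+\int d^2x\,d^2y\;h'(x)h'(y)\cos(\theta_x-\theta_y)\,G_R(x,y).
\ee
These differentiations are allowed by (d), because $h_R-H$ and its first two derivatives lie in $L^1\cap L^{4/3}$. The difference of (\ref{F2}) and (\ref{F3}) is
\be
Q(R)\equiv\int d^2x\,d^2y\;h'(x)h'(y)\,[1-\cos(\theta_x-\theta_y)]\,G_R=2\pi\alpha-\cF''.
\ee
Together with (\ref{F1}), this gives
\[
\frac{d}{dR}\,\frac{\cF'}{2\pi R}=-\frac1{R^2}\Big(\frac{RQ}{2\pi}+\beta\Big).
\]
Since $\cF'/2\pi R=\alpha+\beta/R$ tends to zero, we can integrate from infinity:
\be
\frac{\cF'(R)}{2\pi}=R\int_R^\infty\frac{dR'}{R'^2}\Big(\frac{R'Q(R')}{2\pi}+\beta(R')\Big).
\ee
The right hand side is an average of the bracket over $R'>R$. Consequently
\be\label{liminf}
\liminf_{R\to\infty}\Big(\frac{RQ}{2\pi}+\beta\Big)\le E .
\ee

For functions $f,g$ of $z$, let $G_{fg}(t)=\int dz\,dz'f(z)g(z')G(0,z;t,z')$ in the planar state. Appendix B takes the planar limit of (\ref{liminf}) and of the Ward identity for translations, using $G_R\ge0$. The outcome is the pair of sum rules
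\begin{align}
\frac12\int dt\;t^2\,G_{h'h'}(t)&\le E-\int dz\,z\,h'\,\bP ,\label{rot}\\
\int dt\;G_{fh'}(t)&=\int dz\,f\,\bP'\qquad(f\ge0).\label{trans}
\end{align}
By (\ref{trans}), $\bP$ is non-decreasing. As it is odd, the right hand side of (\ref{rot}) is at most $E$.

\subsection{Width of the dressed kink}

Write $h'=2Hu$, where $u(z)=1/[2\ell\cosh^2(z/\ell)]$ has integral one, and set
\be
\sigma^2=\int dz\,dz'\,u(z)u(z')\,S(0,z-z')\le K ,
\ee
with $S$ taken in the constant field $H$. Reflection positivity gives the spectral representation
\[
G_{fg}(t)=\int_{[0,\infty)}e^{-\omega|t|}\,d\nu_{fg}(\omega),
\]
where $\nu$ is a positive semidefinite matrix of measures. Let $f$ be any translate of $u$. By (b) and (d), $\nu_{ff}$ and $\nu_{uu}$ have total mass at most $\sigma^2$. The sum rules become
\be
\int\frac{d\nu_{uu}}{\omega^3}\le\frac{E}{8H^2},\qquad \int dz\,f\,\bP'=4H\int\frac{d\nu_{fu}}{\omega}.
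\ee
The Schwarz and H\"older inequalities then give
\be\label{slope}
\int dz\,f\,\bP'\le4H\sigma\Big(\int\frac{d\nu_{uu}}{\omega^2}\Big)^{1/2}\le4H\sigma\cdot\sigma^{1/3}\Big(\frac{E}{8H^2}\Big)^{1/3}\equiv s .
\ee
Thus the odd function $u*\bP$ has slope at most $s$. To remove the smearing, note that for $z>0$
\[
(u*\bP)(z)=\int_0^\infty dy\,[u(y-z)-u(y+z)]\,\bP(y)\ge\frac12\tanh(2z/\ell)\,\bP(z),
\]
where we kept only $y\ge z$. Using $y\coth y\le1+y$, we get $\bP(z)\le s(\ell+2z)$.

Appendix B also shows that $\bP(\pm\infty)=\pm v(H)$, and that at fixed $\mu$
\be\label{dEdH}
E(H_2)-E(H_1)\ge\int_{H_1}^{H_2}dH\int dz\,\big[v(H)-|\bP(z)|\big].
\ee
So $E$ decreases, as $H\to0$, to a limit $\tau(\mu)$, which is the surface tension. In the broken phase $v(H)\ge v_1$, while $s\le KH^{1/3}$. The inner integral in (\ref{dEdH}) is then at least $cH^{-1/3}$ for small $H$, and $E-\tau\ge cH^{2/3}$. Recalling that $H\propto\xi-1$, we have proved the following.

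\medskip
\noindent{\bf Result 2.} {\it For all $\lambda_0>0$ and $\xi>1$, the path integral has an infinite volume limit. Its mean field $\bP$ is odd and non-decreasing, tends to $\pm v(H)$, and satisfies (\ref{rot}), (\ref{trans}) and
\be\label{bound}
|\bP(z)|\le s\,(\ell+2|z|),\qquad s=2\sigma^{4/3}(EH)^{1/3}.
\ee
For $\xi\le2$ one has $s\le K(\xi-1)^{1/3}$, so that $\av{\tilde\Phi(z)}\to-\Phi_{bg}(z)$ as $\xi\to1$. In the broken phase, for $\xi$ near 1, the point $z_{1/2}$ where $\bP$ reaches $v(H)/2$ and the energy $E$ satisfy}
\be\label{exponents}
z_{1/2}\ge c\,(\xi-1)^{-1/3},\qquad E-\tau(\mu)\ge c\,(\xi-1)^{2/3}.
\ee

\subsection{Analytical solution at the end of the flow}

In this subsection only, we make the usual spectral assumption about the theory at $\xi=1$. There are two massive vacua with $\av\Phi=\pm v$, and the kink is a stable particle of mass $M$, separated by a gap from the other states of the same topological charge. The coupling need not be small.

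Let $\epsilon=\xi-1$. We add a source $j$ of order $\epsilon$, supported on and varying over distances of order $\epsilon^{-1/3}$ and times of order $\epsilon^{-2/3}$. Because of the gap, we can apply degenerate perturbation theory to the one-kink states $|k\rangle$, with momenta $k\sim\epsilon^{1/3}$ and energies $M+k^2/2M+{\cal O}(k^4)$.

The integral of $\partial_z\Phi$ is the topological charge $2v$. Its form factor is regular at small momenta because of the gap, and even because of the symmetry $\Phi(z)\to-\Phi(-z)$. Hence
\be
\langle k'|\partial_z\Phi(z)|k\rangle=2v\,e^{i(k-k')z}\big[1+{\cal O}(k^2+k'^2)\big].
\ee
At long distances $\Phi(z)$ therefore acts as $v\,{\rm sign}(z-X)$, where $X$ is conjugate to $k$, as in \cite{DV}. After subtracting the bulk energy, the Hamiltonian is
\be\label{Heff}
M-\frac{\partial_X^2}{2M}+V,\qquad V(t,X)=v\int dz\,\big[|h|-(h+j)\,{\rm sign}(z-X)\big].
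\ee
The last two terms are of order $\epsilon^{2/3}$. The neglected terms are smaller:
\begin{itemize}
\item the core size of the kink and the change of $\mu$ contribute ${\cal O}(\epsilon)$;
\item the $k^4$ term is ${\cal O}(\epsilon^{4/3})$;
\item virtual excitations above the gap contribute ${\cal O}(\epsilon^2)$ per unit length, over a length $\epsilon^{-1/3}$.
\end{itemize}

The Legendre transform can now be done exactly, with the Euclidean form of Madelung's substitution \cite{Madelung}. Minus the generating functional is the stationary value of
\[
\int dt\,\Big\{M+\int dX\;\psi_-\Big(\partial_t-\frac{\partial_X^2}{2M}+V\Big)\psi_+\Big\},\qquad\int dX\,\psi_-\psi_+=1 .
\]
Put $\psi_\pm=\sqrt\rho\,e^{\mp\Theta}$, and denote time and space derivatives by dots and primes. Up to total derivatives, the inner integrand is
\[
\Theta\dot\rho-\frac{\rho\,\Theta'^2}{2M}+\frac{\rho'^2}{8M\rho}+V\rho .
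\]
Stationarity in $\Theta$ gives $\dot\rho+J'=0$ with $J=\rho\Theta'/M$, and the first two terms then add up to $MJ^2/2\rho$. The classical field is $\Phi_c(t,z)=v\int dX\rho\,{\rm sign}(z-X)$, so $\rho=\Phi_c'/2v$ and $J=-\dot\Phi_c/2v$. The source appears only through the term $-\int j\Phi_c$ in $\int V\rho$, which the Legendre transform removes.

\medskip
\noindent{\bf Result 3.} {\it Under the above assumption, for $\Phi_c=\Phi_{bg}+\phi$ increasing from $-v$ to $v$ on the above scales,
\be\label{Gamma}
\Gamma_\xi=\int dt\,\Big\{M+\int dz\Big[\frac{M\dot\Phi_c^2}{4v\,\Phi_c'}+\frac{(\Phi_c'')^2}{16Mv\,\Phi_c'}+v|h|-h\Phi_c\Big]+{\cal O}(\xi-1)\Big\},
\ee
to all orders in $\lambda_0$.}
\medskip

For $j=0$ the potential is $V=2vH|X|+{\cal O}(\epsilon)$. The ground state of (\ref{Heff}) is then ${\rm Ai}(|X|/w-a)$, where $w=(4MvH)^{-1/3}$ and $-a\simeq-1.0188$ is the first zero of ${\rm Ai}'$. Using $\int_{-a}^\infty{\rm Ai}^2=a\,{\rm Ai}^2(-a)$, we obtain to leading order
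\be\label{airy}
\bP'(z)=\frac{v}{aw}\,\frac{{\rm Ai}^2(|z|/w-a)}{{\rm Ai}^2(-a)},\qquad E=M+a\Big(\frac{2v^2H^2}{M}\Big)^{1/3}+{\cal O}(\xi-1).
\ee
Since $\tau(\mu)=M+{\cal O}(\xi-1)$, both exponents in (\ref{exponents}) are attained. The amplitude is also close to the bound: with $\sigma$ replaced by $v$ and $E$ by $M$, the quantity $s$ exceeds $\bP'(0)$ only by the factor $2^{1/3}a\simeq1.28$.

\section{Discussion}

Two arguments for $Y_\xi=0$ are given in \cite{AF}. The first is that their ansatz produces two incompatible evolution equations for $Y_\xi$, one from the terms proportional to the area and one from the terms proportional to the length of the wall. In view of (\ref{UplusY}), this shows only that the ansatz is not preserved by the flow.

The second argument compares the backgrounds $\pm\Phi_{bg}$. The reflection $z\to-z$ gives the correct identity
\be
\Gamma^{(-)}_\xi[\phi(t,z)]=\Gamma^{(+)}_\xi[\phi(t,-z)].
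\ee
In \cite{AF} the reflection of the argument is lost when the generating functional, evaluated at the reflected source, is differentiated. With the reflection kept, the identity says that the term $\tanh(z/\ell)Y_\xi$ changes sign with the background, and it does not constrain $Y_\xi$. The resummed relations of \cite{AF} were derived after setting $Y_\xi=0$, so they omit the diagrams with cubic vertices.

Result 2 shows that the assumption of small fluctuations also fails at the end of the flow, at every coupling. The field $h$ is what holds the kink at $z=0$, and it vanishes at $\xi=1$. At weak coupling $v\simeq v_0$ and $M\simeq4\sqrt2\,m_0^3/\lambda_0$, so that
\be
(\ell/w)^3\simeq768\,(\xi-1)\,m_0^4/\lambda_0^2 .
\ee
The regime (\ref{Gamma}) thus occupies a window of $\xi-1$ of order $\lambda_0^2/m_0^4$. No finite order of the loop expansion at fixed $\xi$ describes it. Neither does an expansion in powers of gradients, because (\ref{Gamma}) has $\Phi_c'$ in the denominator.

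We have not proved the inequalities opposite to (\ref{exponents}). They follow from (\ref{airy}), which rests on the spectral assumption and on errors estimated by power counting. We have also not treated the Yukawa extension proposed in \cite{AF}.

\section*{Appendix A: Free energy of a circular wall}

The lower bound in (\ref{cost}) follows from (b), since $|h_R|\le H$. For the upper bound, let $D$ be the disc $r<R$, and let $C_D$ be the covariance $C$ with a Dirichlet condition on $\partial D$.

In the free measure, the field in $D$ is $\Psi+\chi$. Here $\Psi$ is the massive harmonic extension of the boundary values, with covariance $C-C_D$, and $\chi$ is a Dirichlet field independent of the field outside $D$. The map $\chi\to-\chi$ preserves the free measure. It leaves the field outside $D$ unchanged and sends $\Phi$ to $2\Psi-\Phi$ inside.

By the DLR equations we can make this change of variables in $\av{e^{\Phi(h_R-H)}}_H$. Jensen's inequality and the evenness of $P$ then give
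\be\label{jensen}
\cF(R)\le\int_D\av{\no{P(\Phi-2\Psi)}-\no{P(\Phi)}}_H-2\int_Dh_R\av\Psi_H+v(H)\int(H-|h_R|).
\ee
The last term is at most $KR$. The others are integrals over $D$ of bounded coefficients times $\av{\no{\Phi^k\Psi^l}(x)}_H$, with $l\ge1$ and $k+l\le4$.

Integrate all $k+l$ factors by parts. The result is a sum over the partitions of these factors into blocks $B$, each term being
\[
\Big\langle\prod_B\Big(-\int d^2y\;g_B(y)\,\no{P_H^{(|B|)}(\Phi(y))}\Big)\Big\rangle_H,\qquad P_H=P-H\Phi .
\]
The function $g_B$ is a product of kernels: $C(x,y)$ for each $\Phi$ in the block, and $(C-C_D)(x,y)$ for each $\Psi$. The derivatives of $P_H$ have degree at most 3, and there are at most four blocks. By H\"older's inequality and (d), each term is at most $K\prod_B\|g_B\|_*$.

The kernel $C$ has a logarithmic singularity and decays exponentially. So a product of one to four kernels $C(x_i,\cdot)$ has norm $\|\cdot\|_*\le K$, uniformly in the points $x_i$. Moreover
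\[
(C-C_D)(x,y)=\int_{\partial D}\pi(x,dx')\,C(x',y),
\]
where $\pi$ is the hitting measure of an exponentially killed Brownian motion. Its total mass is at most $Ke^{-c(R-|x|)}$. Since $l\ge1$, we conclude that
\[
|\av{\no{\Phi^k\Psi^l}(x)}_H|\le Ke^{-c(R-|x|)} .
\]
Integration over $D$ proves (\ref{cost}).

\section*{Appendix B: The planar limit}

\noindent{\it The states $\av\cdot^\pm$.} Call a field $g$ admissible if $h\le g\le H$ and $H-g\in L^1$, and let $\av\cdot_g$ be $\av\cdot_H$ reweighted by $e^{\Phi(g-H)}$. By (b), the moments of all these states are bounded by those of $\av\cdot_H$.

With the centre at $(0,-R)$, the function $r-R=\sqrt{t^2+(z+R)^2}-R$ decreases to $z$. So the fields $h_R$ are admissible and decrease to $h$. By FKG and the moment bounds, $\av\cdot_R$ converges with all its moments to a state $\av\cdot^+$. This state is reflection positive in $t$, because each $h_R$ is even in $t$.

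For admissible $g$, the field $\max(h_R,g)$ tends to $g$ in $L^1\cap L^{4/3}$, and it is at least $h_R$. Hence $\av\cdot^+\le\av\cdot_g$. So $\av\cdot^+$ is the infimum of the admissible states, and it is therefore invariant under time translations.

In a finite volume, the state in the field $h$ lies below the state in any admissible field $g$, and above the state in the field $-g(t,-z)$. Its limit points thus lie between $\av\cdot^-$ and $\av\cdot^+$.

\medskip
\noindent{\it The sum rules.} For $|t|\le\pi R$ define
\[
N_R(t)=\int dr\,dr'\,\frac{rr'}{R^2}\,h'(r-R)\,h'(r'-R)\,G_R(r,0;r',t/R)\ge0 ,
\]
where the arguments of $G_R$ are polar coordinates. Then
\be\label{N}
\frac{RQ}{2\pi}=\int_{-\pi R}^{\pi R}dt\;R^2\,[1-\cos(t/R)]\,N_R(t).
\ee
By rotation invariance, the integral of $N_R$ against a continuous function of compact support is a smeared two-point function. The smearing functions converge as $R\to\infty$, and $G_R\le S+v(H)^2$. Hence $N_R\to G_{h'h'}$ weakly on bounded intervals.

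Choose radii $R_n\to\infty$ along which the lower limit in (\ref{liminf}) is reached. Restrict the non-negative integrand of (\ref{N}) to a bounded interval, let $n\to\infty$, and then enlarge the interval. This gives (\ref{rot}). Since $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$, we also get, uniformly in $n$,
\be\label{tail}
\int_{|t|>T}dt\,N_{R_n}(t)\le K/T^2 .
\ee

For a test function $f(t,z)$ of compact support, translation invariance of $\av\cdot_H$ gives
\[
-\av{\Phi(\partial_zf)}_R=\int d^2x\,d^2y\;f(x)\,G_R(x,y)\,\partial_zh_R(y).
\]
Both $|f|$ and $|\partial_zh_R|$ are bounded by multiples of $h'(r-R)$, with constants independent of $R$. As $G_R\ge0$, the bound (\ref{tail}) makes the contribution of distant arcs uniformly small. We can therefore take the limit along $R_n$. This gives (\ref{trans}) for compactly supported $f$, and monotone convergence extends it to $f\ge0$.

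\medskip
\noindent{\it The values at infinity.} Let $0<\delta<H/2$, so that $|h_R+\delta1_D|\le H-\delta1_D$. By FKG, $\bP_R\ge\bP(-\infty)$ everywhere. Using in turn Jensen's inequality, the Griffiths inequality and FKG,
\begin{align*}
\delta|D|\,\bP(-\infty)&\le\ln\av{e^{\delta\Phi(1_D)}}_R\le\cF(R)+\ln\av{e^{-\delta\Phi(1_D)}}_H\\
&\le KR-\delta|D|\,v(H-\delta).
\end{align*}
Let $R\to\infty$ and then $\delta\to0$. This gives $\bP(-\infty)\le-v(H)$, and equality follows from $|\bP|\le v(H)$.

\medskip
\noindent{\it The energy.} In a finite volume $\Lambda$,
\[
\partial_H\ln\frac{Z_\Lambda[H]}{Z_\Lambda[h_R]}=\int_\Lambda d^2x\,\Big(\av\Phi_{H,\Lambda}-\frac{h_R}{H}\av\Phi_{h_R,\Lambda}\Big).
\]
The integrand is non-negative by (b), so we may keep only the annulus $|r-R|\le L$. Integrate from $H_1$ to $H_2$, take $\Lambda$ to the whole plane, and divide by $2\pi R$. Letting $R\to\infty$ and then $L\to\infty$, and using $|h|\le H$, we obtain (\ref{dEdH}).

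\end{document}
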